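# Nested grids and a short proof of non-homogenization at a saddle point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman and Souganidis proved that every continuous coercive Hamiltonian with a strict saddle point fails to homogenize for some stationary ergodic potential. We give a short proof in every dimension $d\ge2$. The potential is a truncated distance function built from randomly shifted nested dyadic grids. Apart from the verification of stationarity and ergodicity, the only probabilistic fact used is that every finite word occurs infinitely often in a sequence of fair coin tosses. The proof also gives the exact upper and lower limits of the solution at every point.

## 1. Introduction

Let $h:\mathbb R^d\to\mathbb R$ be continuous and coercive, and let $u^\varepsilon$ be the viscosity solution of

$$
u^\varepsilon_t+h(Du^\varepsilon)=V(x/\varepsilon)\quad\text{in }\mathbb R^d\times(0,\infty),\qquad u^\varepsilon(x,0)=\xi_0\cdot x. \tag{1}
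$$

Following [FS], we say that $h$ has a *strict saddle point* at $\xi_0$ if there are $\eta>0$ and orthonormal coordinates $\mathbb R^d=\mathbb R^m\times\mathbb R^{d-m}$, with $1\le m\le d-1$, in which

$$
h(\xi_0+(p,0))<h(\xi_0)<h(\xi_0+(0,q))\qquad\text{for }0<|p|,|q|\le\eta. \tag{2}
$$

In these coordinates we write points as $x=(y,z)$. By compactness, there is $a>0$ such that

$$
h(\xi_0+(p,0))+2a\le h(\xi_0)\le h(\xi_0+(0,q))-2a\qquad\text{for }|p|=|q|=\eta. \tag{3}
$$

**Theorem.** *Fix $1\le m\le d-1$. There is a $2$-Lipschitz random field $W:\mathbb R^d\to[-1,1]$, stationary and ergodic under the translations of $\mathbb R^d$, for which the following holds almost surely. If $h$ is continuous and coercive and satisfies (2) and (3), and $V=aW$, then for all $x\in\mathbb R^d$ and $t>0$,*

$$
\begin{aligned}
\liminf_{\varepsilon\to0}u^\varepsilon(x,t)&=\xi_0\cdot x-th(\xi_0)-at,\\
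\limsup_{\varepsilon\to0}u^\varepsilon(x,t)&=\xi_0\cdot x-th(\xi_0)+at.
\end{aligned}
$$

Taking $x=0$ gives the non-homogenization theorem [FS, Theorem 1.1] with no additional hypothesis. Its space-time corollary is derived in Section 5. The positive result of [FS] on star-shaped sublevel sets is independent of this theorem and is not considered here.

### Previous work

Convex coercive Hamiltonians homogenize in stationary ergodic media, by work of Souganidis [S] and of Rezakhanlou and Tarver [RT]. Ziliotto [Z] found the first nonconvex counterexample, for a particular Hamiltonian in dimension two, and computed its exact upper and lower limits. Feldman and Souganidis [FS] extended the counterexample to all strict saddles.

Feldman, Fermanian and Ziliotto [FFZ] gave a simpler, symmetric version of Ziliotto's medium and applied it to a viscous equation. Garnier and Ziliotto [GZ] gave a version for discrete games. Recently Jin [J] used the medium of [FS] to obtain a quasiconvex viscous counterexample.

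These examples rest on an idea of Ziliotto, which we also use. A long horizontal segment on which $V$ is minimal pulls the solution down, and a long vertical segment on which $V$ is maximal pulls it up. One needs both kinds of segment near the origin at arbitrarily large scales. The earlier constructions obtain them in four steps:

1. Scatter independent segments, or higher-dimensional pieces, with heavy-tailed sizes.
2. Resolve their crossings by a deletion or overwriting rule.
3. Bound from below, by an infinite product, the probability that a long segment survives.
4. Pass from these dependent events to an almost sure statement. For this, [FS] proves a mixing estimate and applies a Borel–Cantelli theorem for dependent events. The shorter route of [Z, FFZ, GZ] uses Fatou's lemma and ergodicity.

### What is new

We use a medium in which horizontal and vertical segments never meet. Take nested dyadic grids, and erase from each grid a neighbourhood of its own crossings. Any crossing between lines of two different grids is already a crossing of the finer grid, so no conflict remains.

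Every realization therefore contains intact segments of both kinds at every large scale. No priority rule, survival estimate or mixing estimate is needed, and the position of the segments is read off from the binary digits of the random shift. The conclusion also sharpens that of [FS]: the limits are exact, and they hold on a single event for all $x$, $t$ and $h$.

Randomly shifted nested grids are a standard object, the odometer. Brito and Hoffman [BH], for example, use them in first passage percolation. The barrier in Section 3 is a truncated variant of those in [Z, FS].

### Standard facts

We use two basic facts about viscosity solutions; see [CL] and [T, Chapter 1]. Let $h$ be continuous, let $U$ be bounded and Lipschitz, and consider

$$
u_t+h(Du)=U(x),\qquad u(\cdot,0)=0. \tag{4}
$$

- **Existence.** If $h$ is coercive, then (4) has a unique Lipschitz solution.
- **Comparison.** If a subsolution $u$ and a supersolution $w$ are bounded and Lipschitz on $\mathbb R^d\times[0,T]$, and $u\le w$ at $t=0$, then $u\le w$ on $\mathbb R^d\times[0,T]$. This does not require coercivity.

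## 2. The medium

Let $X_0$ be uniform on $[0,1)^d$ and let $b_0,b_1,\dots$ be uniform on $\{0,1\}^d$, all independent. For $n\ge1$ put

$$
X_n=X_0+\sum_{k<n}2^kb_k,\qquad \Lambda_n=X_n+2^n\mathbb Z^d=Y_n\times Z_n,
$$

where $Y_n\subset\mathbb R^m$ and $Z_n\subset\mathbb R^{d-m}$. Then $X_n$ is uniform on $[0,2^n)^d$, and the sets $\Lambda_n$, $Y_n$, $Z_n$ decrease with $n$. Define

$$
\begin{aligned}
E_n^+&=\{(y,z):\ y\in Y_n,\ \operatorname{dist}(z,Z_n)\ge1\},\\
E_n^-&=\{(y,z):\ \operatorname{dist}(y,Y_n)\ge1,\ z\in Z_n\}.
\end{aligned}
$$

When $d=2$, these are the vertical and the horizontal lines through $\Lambda_n$, with their crossings cut out. Set $E^\pm=\bigcup_{n\ge1}E_n^\pm$ and

$$
W(x)=\max\{1-2\operatorname{dist}(x,E^+),\,-1\}.
$$

This function is $2$-Lipschitz and takes values in $[-1,1]$.

**Lemma 1.**

(a) *$W=1$ on $E^+$ and $W=-1$ on $E^-$.*

(b) *$W$ is stationary and ergodic.*

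(c) *Almost surely, every point of $[0,1]^d$ is a subsequential limit of $2^{-n}X_n$.*

*Proof.* (a) It suffices to show that $\operatorname{dist}(E^+,E^-)\ge1$. Let $(y,z)\in E_n^+$ and $(y',z')\in E_k^-$. If $k\ge n$, then $z'\in Z_k\subset Z_n$, so $|z-z'|\ge1$. If $k\le n$, then $y\in Y_n\subset Y_k$, so $|y-y'|\ge1$.

(b) Regard $\Lambda_n$ as a point of the torus $\mathbb T_n=\mathbb R^d/2^n\mathbb Z^d$. Take as sample space the set of nested sequences $\omega=(\Lambda_n)_{n\ge1}$, with translations $\tau_v\omega=(\Lambda_n-v)_{n\ge1}$. Then $W(x,\tau_v\omega)=W(x+v,\omega)$. The field is jointly measurable, because each $\operatorname{dist}(x,E_n^+)$ is continuous in $(x,\Lambda_n)$.

Since $\Lambda_n$ determines $\Lambda_1,\dots,\Lambda_{n-1}$, the events $\{\Lambda_n\in B\}$, with $n\ge1$ and $B\subset\mathbb T_n$ Borel, form an algebra that generates the $\sigma$-algebra. Each $\Lambda_n$ is uniform on $\mathbb T_n$, so $\tau_v$ preserves $\mathbb P$.

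If an event $A$ is invariant, then $B\mapsto\mathbb P(A\cap\{\Lambda_n\in B\})$ is a translation-invariant measure on $\mathbb T_n$ of mass $\mathbb P(A)$. It therefore equals $\mathbb P(A)\,\mathbb P(\Lambda_n\in B)$. Thus $A$ is independent of a generating algebra, hence of itself, and $\mathbb P(A)\in\{0,1\}$.

(c) For $n\ge k$, the first $k$ binary digits of $2^{-n}X_n$, taken coordinatewise, are $b_{n-1},\dots,b_{n-k}$. Almost surely every finite word in the alphabet $\{0,1\}^d$ occurs infinitely often in $(b_n)$, since disjoint blocks are independent and uniform and there are countably many words. ∎

## 3. The barrier

Replace $h$ by $h(\xi_0+\cdot)-h(\xi_0)$ and $u^\varepsilon$ by $u^\varepsilon-\xi_0\cdot x+th(\xi_0)$. In this section and the next we may thus assume that $\xi_0=0$ and $h(0)=0$.

If $|U|\le a$, then $at$ is a supersolution of (4) and $-at$ is a subsolution. Hence

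$$
|u(x,t)|\le at. \tag{5}
$$

The next lemma shows that one large flat disc on which $U$ is extremal makes this bound almost sharp.

**Lemma 2.** *For all $T,\kappa>0$ there is $R>0$ with the following property. Let $U$ be Lipschitz with $|U|\le a$, let $u$ solve (4), and let $(y_0,z_0)\in\mathbb R^d$.*

(i) *If $U(y,z_0)=-a$ whenever $|y-y_0|\le R$, then*

$$
u(y_0,z,T)\le-(a-\kappa)T+\eta|z-z_0|\qquad\text{for all }z.
$$

(ii) *If $U(y_0,z)=a$ whenever $|z-z_0|\le R$, then*

$$
u(y,z_0,T)\ge(a-\kappa)T-\eta|y-y_0|\qquad\text{for all }y.
$$

*Proof.* (i) By uniform continuity of $h$ on compact sets, there is $\delta>0$ such that

$$
h(p,q)\ge h(0,q)-\kappa\qquad\text{for }|p|\le\delta,\ |q|\le\eta.
$$

Take any $R\ge2aT/\delta$ and define

$$
w(y,z,t)=\min\{\,at,\ \ \delta|y-y_0|+\eta|z-z_0|-(a-\kappa)t\,\}.
$$

This function is bounded and Lipschitz on $\mathbb R^d\times[0,T]$ and vanishes at $t=0$. By comparison, it suffices to show that $w$ is a supersolution.

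Let a smooth function $\varphi$ touch $w$ from below at $(y,z,t)$, where $0<t<T$. If $w=at$ at this point, then $\varphi$ also touches the supersolution $at$ from below, and the required inequality holds.

Otherwise $w$ equals the second entry of the minimum near this point, and $\delta|y-y_0|<2aT$, so $|y-y_0|<R$. At the touching point we have $\varphi_t=-a+\kappa$ and $D\varphi=(p,q)$ with $|p|\le\delta$ and $|q|\le\eta$. Therefore

$$
\varphi_t+h(D\varphi)\ge-a+h(0,q).
$$

If $z=z_0$, the right side is at least $-a=U(y,z)$, by (2). If $z\ne z_0$, then $|q|=\eta$, and the right side is at least $a\ge U(y,z)$, by (3). This proves (i).

(ii) The function $-u$ solves (4) with Hamiltonian $\xi\mapsto-h(-\xi)$ and potential $-U$. This Hamiltonian satisfies (2) and (3) with the two factors of $\mathbb R^d$ exchanged. The proof of (i) did not use coercivity, so it applies to $-u$ and gives (ii). Finally, take the larger of the two values of $R$. ∎

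## 4. Proof of the theorem

Fix a realization for which Lemma 1(c) holds. The rest of the argument is deterministic.

Fix $x_0=(y_0,z_0)$ and $T,\kappa>0$, and take $R$ from Lemma 2. Put $\varepsilon_n=4R\,2^{-n}$, so that

$$
\varepsilon_n\Lambda_n=4R\,(2^{-n}X_n+\mathbb Z^d).
$$

By Lemma 1(c), every point of $\mathbb R^d$ is the limit, along some subsequence, of points $(y_n,z_n)\in\varepsilon_n\Lambda_n$.

Choose these points so that $(y_n,z_n)\to(y_0+2Re,\,z_0)$, where $e$ is a coordinate unit vector of $\mathbb R^m$. Since $\varepsilon_nY_n=y_n+4R\mathbb Z^m$, we have

$$
\operatorname{dist}(y_0,\varepsilon_nY_n)\to2R
$$

along the subsequence. So for large $n$ in the subsequence, every $y$ with $|y-y_0|\le R$ satisfies $\operatorname{dist}(y,\varepsilon_nY_n)\ge\varepsilon_n$. As $z_n\in\varepsilon_nZ_n$, this means that $(y,z_n)/\varepsilon_n\in E_n^-$, where $W=-1$.

Lemma 2(i), applied to $U=aW(\cdot/\varepsilon_n)$ and the point $(y_0,z_n)$, now gives

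$$
u^{\varepsilon_n}(x_0,T)\le-(a-\kappa)T+\eta|z_0-z_n|.
$$

Hence $\liminf_{\varepsilon\to0}u^\varepsilon(x_0,T)\le-(a-\kappa)T$.

Next choose a subsequence with $(y_n,z_n)\to(y_0,\,z_0+2Re')$, where $e'$ is a coordinate unit vector of $\mathbb R^{d-m}$. The same argument, with $E_n^+$ and Lemma 2(ii), gives $\limsup_{\varepsilon\to0}u^\varepsilon(x_0,T)\ge(a-\kappa)T$.

Letting $\kappa\to0$ and using (5), we conclude that

$$
\liminf_{\varepsilon\to0}u^\varepsilon(x_0,T)=-aT,\qquad \limsup_{\varepsilon\to0}u^\varepsilon(x_0,T)=aT. \qquad ∎
$$

## 5. The space-time corollary and a remark

Because the theorem holds at every $x$, the space-time result [FS, Corollary 1.2] follows by a change of variables.

**Corollary.** *Let $h$ be $C^2$ and superlinear, and suppose that $D^2h(\xi_0)$ is invertible and has eigenvalues of both signs. Then there is a space-time stationary ergodic field $V(x,t)$ such that the solution of*

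$$
u^\varepsilon_t+h(Du^\varepsilon)=V(x/\varepsilon,t/\varepsilon),\qquad u^\varepsilon(x,0)=\xi_0\cdot x,
$$

*almost surely satisfies $\liminf_{\varepsilon\to0}u^\varepsilon(x,t)<\limsup_{\varepsilon\to0}u^\varepsilon(x,t)$ for all $x$ and all $t>0$.*

*Proof.* Put $c=Dh(\xi_0)$ and $g(\xi)=h(\xi)-c\cdot\xi$. Then $g$ is coercive. By Taylor's formula, it satisfies (2) for the splitting into the negative and positive spectral subspaces of $D^2h(\xi_0)$. Choose $a$ as in (3) for $g$, and let $v^\varepsilon$ solve (1) with Hamiltonian $g$ and potential $aW$.

The field $V(x,t)=aW(x-tc)$ is stationary under the action $(x,t)\mapsto\tau_{x-tc}$. This action is ergodic because it contains every $\tau_x$. The corresponding solution is $u^\varepsilon(x,t)=v^\varepsilon(x-tc,t)$. By the theorem, its upper and lower limits differ by $2at$. ∎

**Remark.** Replacing $E^+$ by $E_1^+\cup\dots\cup E_N^+$ in the definition of $W$ gives a $2^N\mathbb Z^d$-periodic function. It agrees with $W$ wherever $\operatorname{dist}(y,Y_N)\ge1$, that is, outside a periodic set of density at most $2^{1-N}$. So homogenization can fail for a potential that is a limit in mean of periodic functions. In contrast, it holds for uniformly almost periodic potentials [I].

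This near-periodicity also shows that $W$ is not mixing. The lattice-stationary media of [Z, FS] satisfy a polynomial mixing bound. That is a separate property of those examples and is not part of [FS, Theorem 1.1].

## References

[BH] G. Brito and C. Hoffman, *Geodesic rays and exponents in ergodic planar first passage percolation*, arXiv:1912.06338.

[CL] M. G. Crandall and P.-L. Lions, *Viscosity solutions of Hamilton–Jacobi equations*, Trans. Amer. Math. Soc. 277 (1983), 1–42.

[FFZ] W. M. Feldman, J.-B. Fermanian and B. Ziliotto, *An example of failure of stochastic homogenization for viscous Hamilton–Jacobi equations without convexity*, J. Differential Equations 280 (2021); arXiv:1905.07295.

[FS] W. M. Feldman and P. E. Souganidis, *Homogenization and non-homogenization of certain non-convex Hamilton–Jacobi equations*, J. Math. Pures Appl. 108 (2017); arXiv:1609.09410.

[GZ] G. Garnier and B. Ziliotto, *Percolation games*, arXiv:2110.12227.

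[I] H. Ishii, *Almost periodic homogenization of Hamilton–Jacobi equations*, in International Conference on Differential Equations (Berlin, 1999), World Scientific, 2000, 600–605.

[J] G. Jin, *Adding viscosity can destroy stochastic homogenization of quasiconvex Hamilton–Jacobi equations*, arXiv:2612.01450.

[RT] F. Rezakhanlou and J. E. Tarver, *Homogenization for stochastic Hamilton–Jacobi equations*, Arch. Ration. Mech. Anal. 151 (2000), 277–309.

[S] P. E. Souganidis, *Stochastic homogenization of Hamilton–Jacobi equations and some applications*, Asymptot. Anal. 20 (1999), 1–11.

[T] H. V. Tran, *Hamilton–Jacobi Equations: Theory and Applications*, Graduate Studies in Mathematics 213, American Mathematical Society, 2021.

[Z] B. Ziliotto, *Stochastic homogenization of nonconvex Hamilton–Jacobi equations: a counterexample*, Comm. Pure Appl. Math. 70 (2017); arXiv:1512.06375.
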